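\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ds}{d^{sym}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conv}[lem]{Convention}
\numberwithin{equation}{section}

\title{Differentiability of the escape rate without pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a countable group acting with two independent contracting isometries on a geodesic space whose metric may be asymmetric. Choi proved that the escape rate is locally Lipschitz and continuously differentiable at every non-elementary measure with finite first moment. We give a short, self-contained proof. In place of the pivoting technique, we read a random word once from each end and apply Hoeffding's inequality to each reading.

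\noindent{\bf MSC classes:} 20F67, 60B15, 60G50
\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Suppose that a countable group $G$ acts by isometries on a geodesic space $(X,d)$. Fix $o\in X$ and write $\|g\|:=d(o,go)$. For a signed measure $\eta$ on $G$ we set
\[
\|\eta\|_{0,1}:=\sum_{g\in G}(1+\|g\|)\,|\eta(g)|,\qquad L(\eta):=\sum_{g\in G}\|g\|\,\eta(g),
\]
the second sum being defined whenever the first is finite. A probability measure $\mu$ has \emph{finite first moment} if $\|\mu\|_{0,1}<\infty$. Its \emph{escape rate}
\[
l(\mu):=\lim_{n\to\infty}\frac{L(\mu^{*n})}{n}
\]
then exists by subadditivity. We call $\mu$ \emph{non-elementary} if two independent contracting isometries can be written as products of elements of $\supp\mu$; precise definitions are in Section~\ref{section:prelim}.

The dependence of $l(\mu)$ on $\mu$ has been studied extensively on hyperbolic groups. There, Erschler and Kaimanovich \cite{EK} obtained continuity. For finitely supported measures, Ledrappier \cite{Led}, Mathieu \cite{Mat} and Gou\"ezel \cite{Gou17} obtained Lipschitz continuity, differentiability and analyticity, respectively. Mathieu and Sisto \cite{MS} derived Lipschitz continuity and differentiability from deviation inequalities, and thereby reached acylindrically hyperbolic groups. Choi \cite{Choi} then proved the following two theorems, which need neither acylindricity nor any moment beyond the first. Our purpose is to give a simpler proof of them.

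\begin{theorem}[Choi]\label{thm:Lipschitz}
Let $(X,G)$ be as in Convention~\ref{conv:main}. Every non-elementary probability measure $\mu$ on $G$ with finite first moment admits constants $C,\epsilon>0$ such that
\[
|l(\nu')-l(\nu)|\le C\|\nu'-\nu\|_{0,1}
\]
for all probability measures $\nu,\nu'$ at $\|\cdot\|_{0,1}$-distance less than $\epsilon$ from $\mu$.
\end{theorem}

\begin{theorem}[Choi]\label{thm:diff}
Let $(X,G)$ and $\mu$ be as in Theorem~\ref{thm:Lipschitz}, and let $\eta\ll\mu$ be a signed measure with $\|\eta\|_{0,1}<\infty$. Suppose that $(\mu_t)_{t\in[-1,1]}$ are probability measures with $\mu_0=\mu$ and $\|\mu_t-\mu-t\eta\|_{0,1}=o(t)$. Then the derivative and the limit below exist, and
\[
\frac{d}{dt}\Big|_{t=0}l(\mu_t)=\sigma(\mu,\eta):=\lim_{n\to\infty}\frac1n\sum_{i=1}^nL\big(\mu^{*(i-1)}*\eta*\mu^{*(n-i)}\big).
\]
The function $\sigma$ is jointly continuous in $(\mu,\eta)$ for the norm $\|\cdot\|_{0,1}$.
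\end{theorem}

The difficulty lies in one estimate \cite[Lemma 4.1]{Choi}. Insert $k$ random steps between an arbitrary prefix and an arbitrary suffix. Then, outside an event of probability exponentially small in $k$, the word can be cut among these steps so that the displacements of the two parts almost add up. Choi obtains this from Gou\"ezel's pivoting technique \cite{Gou22}, as adapted to contracting isometries in \cite{ChoiI,ChoiIII}. That route passes through alignment lemmas for chains of axes, large Schottky sets, an inductive construction of pivotal times, their equivalence classes, and an estimate on backtracking. Pivoting remains the usual tool for such bounds; see \cite{FT} for a recent instance.

None of these ingredients is used here. We exhibit three elements of $G$, any of which produces a cut unless it is forbidden by what precedes it or by what follows it. The prefix forbids one of the three, and so does the suffix. If the word is revealed from left to right, each prefix makes its choice before the next element is drawn, so prefixes forbid about a third of the occurrences. Revealing from right to left gives the same for suffixes. However the two readings are correlated, two thirds do not cover everything, and a cut remains. This is the whole proof of Proposition~\ref{prop:cut}.

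This count is the contribution of the paper, and I have not found it in the literature. It has two close relatives. The persistent segments of Maher and Tiozzo \cite{MT} are also defined by separate conditions on the past and on the future. The fact that each side rules out only one element appears in Gou\"ezel's construction of Schottky sets \cite[Section 3]{Gou22}, which follows \cite{BMSS}. The rest of our argument adapts known ideas. We sum the defect up to a random time as in \cite[Corollary 4.2]{Choi}, and we replace one step at a time as in \cite[Section 4]{Choi}. Viewing the derivative as a covariance controlled by the defect is the approach of \cite{Mat,MS}.

One further point concerns asymmetric metrics. In \cite{Choi} the defect is estimated by the symmetrized lengths $\|g\|+\|g^{-1}\|$. These are comparable to $\|g\|$ on Outer space, but not in general. We cut twice instead, so that only $\|g\|$ has to be integrable. The other results of \cite{Choi}, namely the formulas for first and second derivatives on particular spaces and the continuity of the entropy, are not treated here.

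Section~\ref{section:prelim} contains all of the geometry, Section~\ref{section:cut} the count, and Section~\ref{section:diff} the proofs of the two theorems. Beyond elementary calculus and probability, the only result we quote is Hoeffding's inequality.

\section{Preliminaries}\label{section:prelim}

\subsection{Contracting isometries}

We work in the setting of \cite{Choi}. The function $d:X\times X\to[0,\infty)$ vanishes exactly on the diagonal and satisfies the triangle inequality, but it need not be symmetric. It is \emph{locally symmetric}: each $x$ admits $r,c>0$ such that $d(y,z)\le c\,d(z,y)$ for all $y,z$ in $\{w:\min(d(x,w),d(w,x))<r\}$. We put $\ds(x,y):=d(x,y)+d(y,x)$. A \emph{geodesic} is a path $\gamma$, defined on an interval, with $d(\gamma(s),\gamma(t))=t-s$ for $s<t$. Local symmetry makes geodesics continuous for $\ds$. The space is \emph{geodesic} if for all $x,y$ there is a geodesic $[x,y]$ from $x$ to $y$.

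For $A\subseteq X$, let $\pi_A(x)$ be the set of points $p\in A$ that minimize $d(x,p)$. We call an isometry $a$, with orbit $A=\{a^no:n\in\Z\}$, \emph{contracting} if there is $K>0$ such that:
\begin{itemize}
\item[(i)] $|m-n|/K-K\le d(a^mo,a^no)\le K|m-n|+K$ for all $m,n\in\Z$;
\item[(ii)] if $\ds(\cdot,A)>K$ along a geodesic $\gamma$, then $d(p,q)\le K$ for all $p,q\in\pi_A(\gamma)$.
\end{itemize}
These are the isometries with the \emph{bounded geodesic image property} (BGIP) in \cite{Choi}. Two of them, with orbits $A$ and $B$, are \emph{independent} if $\pi_A(B)$ and $\pi_B(A)$ are bounded.

\begin{conv}\label{conv:main}
Throughout, $(X,d)$ is a geodesic, possibly asymmetric, metric space with basepoint $o$, and $G$ is a countable group of isometries of $X$ containing two independent contracting isometries.
\end{conv}

By (i), $d(x,a^no)\ge d(o,a^no)-d(o,x)\to\infty$ as $|n|\to\infty$. Hence $\pi_A(x)$ is finite and nonempty, and we may define
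\[
\tau_a(x):=\min\{n\in\Z: a^no\in\pi_A(x)\}.
\]
This coordinate satisfies $\tau_a(a^kx)=\tau_a(x)+k$.

\subsection{Two projection lemmas}

The next two lemmas are standard; see \cite[Section 2]{Sisto}, and \cite[Section 2]{ChoiIII} for asymmetric metrics. The second is a form of Behrstock's inequality \cite{Beh}. We prove them from the definition.

\begin{lem}\label{lem:pass}
Let $A$ be the orbit of a contracting isometry. There is $D>0$ such that, whenever $p\in\pi_A(x)$ and $q\in\pi_A(y)$ satisfy $d(p,q)>D$, we have
\[
d(x,y)\ge d(x,p)+d(p,y)-D.
\]
\end{lem}

\begin{proof}
We will take $D\ge K$. By (ii) and continuity, $[x,y]$ has a first point $z$ with $\ds(z,A)\le K+1$. Some $r\in\pi_A(z)$ satisfies $\ds(p,r)\le2K$: take $r=p$ if $z=x$, and otherwise apply (ii) to the segment from $x$ to $z$. Choose $u\in A$ with $\ds(z,u)\le K+2$. Since $d(z,r)\le d(z,u)$, we have $d(u,r)\le K+2$, and then (i) bounds $d(r,u)$ in terms of $K$. Passing from $z$ to $p$ through $u$ and $r$, we find $\ds(z,p)\le D$ for a constant $D\ge K$ that depends only on $K$. Therefore
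\[
d(x,p)+d(p,y)\le d(x,z)+\ds(z,p)+d(z,y)\le d(x,y)+D.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:Behrstock}
For independent contracting isometries $a$ and $b$, there is $R>0$ such that $\min(|\tau_a(x)|,|\tau_b(x)|)\le R$ for all $x\in X$.
\end{lem}

\begin{proof}
Let $D$ satisfy Lemma~\ref{lem:pass} for both orbits $A$ and $B$. By independence and (i), we can choose $R$ so that $d(a^no,\pi_A(B))>2D$ and $d(b^no,\pi_B(A))>2D$ for $|n|>R$. Suppose that the conclusion fails at $x$, and put $p=a^{\tau_a(x)}o$ and $q=b^{\tau_b(x)}o$. Lemma~\ref{lem:pass}, for $A$ and then for $B$, gives
\[
d(x,q)\ge d(x,p)+d(p,q)-D,\qquad d(x,p)\ge d(x,q)+d(q,p)-D.
\]
Adding these yields $\ds(p,q)\le2D$. Any $p'\in\pi_A(q)$ then satisfies $d(p,p')\le d(p,q)+d(q,p')\le\ds(p,q)\le2D$, contrary to the choice of $R$.
\end{proof}

\subsection{Three elements}

For the rest of the paper, $\mu$ is a non-elementary probability measure with finite first moment. Apart from $\|gh\|\le\|g\|+\|h\|$, the following is the only geometric fact used in later sections.

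\begin{prop}\label{prop:three}
There are $M\ge1$, $K_0>0$, elements $s_0,s_1,s_2\in\supp\mu^{*M}$ and maps $\alpha,\beta:G\to\{0,1,2\}$ such that, for all $g,h\in G$,
\[
\|gs_ih\|\ge\|g\|+\|s_ih\|-K_0\qquad\text{whenever } i\ne\alpha(g)\text{ and }i\ne\beta(h).
\]
\end{prop}

\begin{proof}
Take independent contracting isometries $a\in\supp\mu^{*m}$ and $b\in\supp\mu^{*m'}$, with constants $K,D,R$ as above. Fix an integer $N$ with $(N-2R)/K-K>D$, and set
\[
s_i:=b^{iN}a^Nb^{(2-i)N}\quad(i=0,1,2),\qquad M:=N(m+2m').
\]
For any $w\in X$, the integers $\tau_b(b^{jN}w)$, $j\in\Z$, are spaced $N>2R$ apart, so at most one of them lies in $[-R,R]$. By Lemma~\ref{lem:Behrstock}, $|\tau_a(b^{jN}w)|\le R$ for all $j$ with at most one exception. Taking $w=g^{-1}o$ and $w=ho$, we can thus choose $\alpha(g)$ and $\beta(h)$ so that
\[
|\tau_a(b^{-iN}g^{-1}o)|\le R\ \text{ for }i\ne\alpha(g),\qquad|\tau_a(b^{(2-i)N}ho)|\le R\ \text{ for }i\ne\beta(h).
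\]
Let $i$ differ from both. Let $x,z,y$ be the images of $g^{-1}o$, $o$, $s_iho$ under $b^{-iN}$. Then $|\tau_a(x)|\le R$ and $|\tau_a(y)-N|\le R$. By (i) and the choice of $N$, Lemma~\ref{lem:pass} applies to $x$ and $y$ with $p=a^{\tau_a(x)}o$. It gives
\[
\|g\|+\|s_ih\|=d(x,z)+d(z,y)\le d(x,p)+d(p,y)+\ds(p,z)\le\|gs_ih\|+D+\ds(p,z).
\]
The pair $(p,z)$ ranges over a finite set independent of $g$ and $h$, so the last term is bounded.
\end{proof}

Since $\nu^{*M}(s_i)$ is continuous in $\nu$, we can fix $\epsilon,\theta>0$ such that every $\nu$ in
\[
\U:=\{\text{probability measures $\nu$ on $G$ with }\|\nu-\mu\|_{0,1}<\epsilon\}
\]
satisfies $\nu^{*M}(s_i)\ge3\theta$ for each $i$. Whether or not the $s_i$ are distinct, we then have
\begin{equation}\label{eqn:minor}
\nu^{*M}\ge\theta(\delta_{s_0}+\delta_{s_1}+\delta_{s_2})\quad\text{and}\quad L(\nu)\le L_0:=L(\mu)+\epsilon\qquad(\nu\in\U).
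\end{equation}

\section{Cutting a random word}\label{section:cut}

We use Hoeffding's inequality \cite[Theorem 2]{Hoe} in the following form. A sum of $r$ independent $[-1,1]$-valued random variables, each of mean $\theta>0$, is nonpositive with probability at most $e^{-\theta^2r/2}$. Put $\kappa_k:=2e^{-\theta^2\lfloor k/M\rfloor/2}$.

\begin{prop}\label{prop:cut}
Let $u,v\in G$, let $k\ge0$, and let $g_1,\dots,g_k$ be independent with common law $\nu\in\U$. With probability at least $1-\kappa_k$, there is $j\in\{0,\dots,k\}$ such that
\[
\|ug_1\cdots g_kv\|\ge\|ug_1\cdots g_j\|+\|g_{j+1}\cdots g_kv\|-K_0.
\]
\end{prop}

\begin{proof}
Let $r=\lfloor k/M\rfloor$. By conditioning on the last $k-rM$ steps and absorbing them into $v$, we may assume that $k=rM$. Let $\xi_1,\dots,\xi_r$ be the products of the consecutive blocks of $M$ steps. By \eqref{eqn:minor}, after enlarging the probability space we can attach labels $c_j\in\{0,1,2,*\}$ to the blocks so that the pairs $(\xi_j,c_j)$ are i.i.d.\ and, for $i=0,1,2$,
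\[
\Prob(c_j=i)=\theta,\qquad \xi_j=s_i\ \text{ whenever }c_j=i.
\]
Give each block a left score $\lambda_j$ and a right score $\rho_j$. Both are $0$ if $c_j=*$. Otherwise,
\[
\lambda_j:=\begin{cases}-1&\text{if }c_j=\alpha(u\xi_1\cdots\xi_{j-1}),\\+1&\text{if not,}\end{cases}\qquad
\rho_j:=\begin{cases}-1&\text{if }c_j=\beta(\xi_{j+1}\cdots\xi_rv),\\+1&\text{if not.}\end{cases}
\]
Conditionally on all the pairs to its left, $\lambda_j$ equals $-1$ with probability $\theta$ and $+1$ with probability $2\theta$. These pairs determine $\lambda_1,\dots,\lambda_{j-1}$, so the $\lambda_j$ are i.i.d.\ with mean $\theta$. Conditioning on the pairs to the right shows the same for the $\rho_j$. By Hoeffding's inequality and a union bound, both $\sum_j\lambda_j$ and $\sum_j\rho_j$ are positive with probability at least $1-\kappa_k$.

On this event $\lambda_j+\rho_j>0$ for some $j$. The two scores vanish together, so $\lambda_j=\rho_j=1$. Proposition~\ref{prop:three}, with $g=u\xi_1\cdots\xi_{j-1}$, $i=c_j$ and $h=\xi_{j+1}\cdots\xi_rv$, gives the required cut just before the block $\xi_j$.
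\end{proof}

\section{Differentiability of the escape rate}\label{section:diff}

\subsection{Defect and Lipschitz continuity}

\begin{prop}\label{prop:defect}
There is $C\ge1$ with the following property. Let $\nu,\nu'\in\U$, $m,n\ge0$ and $w\in G$. If $U$ and $V$ are independent with laws $\nu^{*m}$ and $\nu'^{*n}$, then
\[
\E\big[\|U\|+\|V\|-\|UwV\|\big]\le C.
\]
\end{prop}

\begin{proof}
Write $U=g_{-m}\cdots g_{-1}$ and $V=g_1\cdots g_n$ as products of independent steps. Set $g_0=w$, and $g_i=id$ for $i\notin[-m,n]$. For an interval $I\subseteq\Z$, let $g_I$ be the ordered product of the $g_i$ with $i\in I$. Let $\Delta:=\|U\|+\|V\|-\|UwV\|$, and for $k\ge0$ consider the event
\[
F_k:=\Big\{\Delta>2K_0+\sum_{0<|i|\le k}\|g_i\|\Big\}.
\]
We claim that
\begin{equation}\label{eqn:tail}
\Prob\big(F_k\,\big|\,g_i:|i|>k\big)\le(k+2)\kappa_k.
\end{equation}

Fix the steps with $|i|>k$. Apply Proposition~\ref{prop:cut} to $g_1,\dots,g_k$, conditionally on all other steps. Outside an event of probability at most $\kappa_k$, some $j\in\{0,\dots,k\}$ satisfies
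\[
\|UwV\|\ge\|g_{(-\infty,j]}\|+\|g_{(j,\infty)}\|-K_0.
\]
(If $k>n$, no probability is needed: take $j=k$.) Next, for each of the $k+1$ deterministic values of $j$, apply the proposition to the steps $g_{-k},\dots,g_{-1}$ of the word $g_{(-\infty,j]}$. Outside a further event of probability at most $(k+1)\kappa_k$, every $j\in\{0,\dots,k\}$ admits $j'\in\{0,\dots,k\}$ with
\[
\|g_{(-\infty,j]}\|\ge\|g_{(-\infty,-j')}\|+\|g_{[-j',j]}\|-K_0.
\]
(If $k>m$, take $j'=k$.) When both cuts exist, we discard $\|g_{[-j',j]}\|\ge0$ and use subadditivity:
\[
\|UwV\|+2K_0\ge\|g_{(-\infty,-j')}\|+\|g_{(j,\infty)}\|\ge\|U\|+\|V\|-\sum_{0<|i|\le k}\|g_i\|.
\]
So $F_k$ fails, which proves \eqref{eqn:tail}.

The event $F_k$ is empty for $k\ge\max(m,n)$. Looking at the first $k$ for which it fails, we get
\[
\Delta\le2K_0+\sum_{k\ge0}1_{F_k}\big(\|g_{k+1}\|+\|g_{-k-1}\|\big).
\]
By \eqref{eqn:tail}, $\E\Delta\le2K_0+2L_0\sum_{k\ge0}(k+2)\kappa_k$, and this series converges.
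\end{proof}

A signed measure $\zeta$ is called \emph{balanced} if $\|\zeta\|_{0,1}<\infty$ and $\sum_g\zeta(g)=0$.

\begin{cor}\label{cor:oneStep}
For $\nu,\nu'\in\U$, $m,n\ge0$ and balanced $\zeta$, we have
\[
\big|L(\nu^{*m}*\zeta*\nu'^{*n})\big|\le C\|\zeta\|_{0,1}.
\]
\end{cor}

\begin{proof}
With $U,V$ as above, let $\phi(w):=\E[\|UwV\|-\|U\|-\|V\|]$. Since $\zeta$ has total mass zero, $L(\nu^{*m}*\zeta*\nu'^{*n})=\sum_w\zeta(w)\phi(w)$. Proposition~\ref{prop:defect} and subadditivity give $-C\le\phi(w)\le\|w\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lipschitz}]
For $\nu,\nu'\in\U$, apply Corollary~\ref{cor:oneStep} to each term of
\[
\nu'^{*n}-\nu^{*n}=\sum_{i=1}^n\nu^{*(i-1)}*(\nu'-\nu)*\nu'^{*(n-i)}.
\]
This gives $|L(\nu'^{*n})-L(\nu^{*n})|\le Cn\|\nu'-\nu\|_{0,1}$. Divide by $n$ and let $n\to\infty$.
\end{proof}

\subsection{The derivative}

For $\nu\in\U$ and balanced $\zeta$, define
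\[
\sigma_n(\nu,\zeta):=\frac1n\sum_{i=1}^nL\big(\nu^{*(i-1)}*\zeta*\nu^{*(n-i)}\big)=\frac{d}{dt}\Big|_{t=0}\frac{L\big((\nu+t\zeta)^{*n}\big)}{n}.
\]
The norm $\|\cdot\|_{0,1}$ is submultiplicative under convolution, so each $\sigma_n$ is continuous. It is also linear in $\zeta$, and Corollary~\ref{cor:oneStep} gives
\begin{equation}\label{eqn:equi}
|\sigma_n(\nu,\zeta)-\sigma_n(\nu,\zeta')|\le C\|\zeta-\zeta'\|_{0,1}\qquad(n\ge1)
\end{equation}
for balanced $\zeta,\zeta'$. We write $\sigma=\lim_n\sigma_n$ wherever the limit exists.

\begin{lem}\label{lem:doubling}
There is $C'>0$ such that, if $\nu\in\U$ and $\zeta$ is balanced with $|\zeta|\le\Lambda\nu$ for a constant $\Lambda$, then
\[
|\sigma_{2n}(\nu,\zeta)-\sigma_n(\nu,\zeta)|\le C'\Lambda n^{-1/4}\qquad(n\ge1).
\]
\end{lem}

\begin{proof}
Let $g_1,\dots,g_{2n}$ be independent with law $\nu$, and let $f_i:=\zeta(g_i)/\nu(g_i)$. The $f_i$ are independent, centered and bounded by $\Lambda$, and
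\[
k\,\sigma_k(\nu,\zeta)=\E\big[\|g_1\cdots g_k\|(f_1+\dots+f_k)\big]\qquad(1\le k\le 2n).
\]
Put $S:=f_1+\dots+f_{2n}$ and $\Delta:=\|g_1\cdots g_n\|+\|g_{n+1}\cdots g_{2n}\|-\|g_1\cdots g_{2n}\|$. Each half of the word is independent of the $f_i$ from the other half, so
\[
2n\big(\sigma_n(\nu,\zeta)-\sigma_{2n}(\nu,\zeta)\big)=\E[\Delta S].
\]
We have $0\le\Delta\le\sum_i\|g_i\|$, and $\E\Delta\le C$ by Proposition~\ref{prop:defect} with $w=id$. Expanding the fourth power gives $\E[(S-f_i)^4]\le3(2n-1)^2\Lambda^4$. Hence
\[
\E[S^4\,|\,g_i]\le8\Lambda^4+8\,\E[(S-f_i)^4]\le96n^2\Lambda^4,
\]
and so $\E[\Delta S^4]\le\sum_i\E[\|g_i\|S^4]\le192L_0n^3\Lambda^4$. By H\"older's inequality,
\[
|\E[\Delta S]|\le(\E\Delta)^{3/4}\big(\E[\Delta S^4]\big)^{1/4}\le C^{3/4}(192L_0)^{1/4}\Lambda n^{3/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
The measure $\mu_t-\mu-t\eta$ has total mass $-t\sum_g\eta(g)=o(t)$, so $\eta$ is balanced. Fix $\delta>0$. Choose a balanced $\zeta$, supported on a finite subset of $\supp\mu$, with $\|\eta-\zeta\|_{0,1}<\delta$. To obtain one, restrict $\eta$ to a large finite set and correct the total mass at one fixed point of $\supp\mu$.

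\emph{The direction $\zeta$.} Let $\V$ be the set of $\nu\in\U$ with $\nu>\mu/2$ on $\supp\zeta$. It is an open neighborhood of $\mu$ in $\U$, and there is $\Lambda$ with $|\zeta|\le\Lambda\nu$ for all $\nu\in\V$. Fix $n$. By Lemma~\ref{lem:doubling}, the functions $\sigma_{2^jn}(\cdot,\zeta)$ converge uniformly on $\V$ as $j\to\infty$. Since $\sum_{j\ge0}2^{-j/4}<7$, their limit is within $7C'\Lambda n^{-1/4}$ of $\sigma_n(\cdot,\zeta)$.

For $\nu\in\V$, the measure $\nu+t\zeta$ lies in $\V$ for all $t$ in an interval around $0$. On this interval, as $k\to\infty$ along $k=2^jn$, the polynomials $t\mapsto L((\nu+t\zeta)^{*k})/k$ converge to $l(\nu+t\zeta)$, and their derivatives $\sigma_k(\nu+t\zeta,\zeta)$ converge uniformly. So $l(\nu+t\zeta)$ is differentiable in $t$, and its derivative is the limit found above. In particular, that limit does not depend on $n$. We conclude that the whole sequence $\sigma_n(\cdot,\zeta)$ converges uniformly on $\V$. Thus $\sigma(\cdot,\zeta)$ is continuous there, and
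\begin{equation}\label{eqn:line}
l(\mu+t\zeta)=l(\mu)+t\,\sigma(\mu,\zeta)+o(t).
\end{equation}

\emph{The direction $\eta$.} By \eqref{eqn:equi}, the sequence $\sigma_n(\mu,\eta)$ stays within $C\delta$ of the convergent sequence $\sigma_n(\mu,\zeta)$. As $\delta$ is arbitrary, it is Cauchy. So $\sigma(\mu,\eta)$ exists, and $|\sigma(\mu,\eta)-\sigma(\mu,\zeta)|\le C\delta$. Theorem~\ref{thm:Lipschitz} gives $|l(\mu_t)-l(\mu+t\zeta)|\le C\delta|t|+o(|t|)$. Together with \eqref{eqn:line}, this yields
\[
\limsup_{t\to0}\Big|\frac{l(\mu_t)-l(\mu)}{t}-\sigma(\mu,\eta)\Big|\le2C\delta.
\]
Letting $\delta\to0$ proves the formula for the derivative.

\emph{Continuity.} Let $(\mu',\eta')$ be another pair as in the theorem, with $\mu'\in\V$. By what we have just proved, $\sigma(\mu',\eta')$ exists. Passing to the limit in \eqref{eqn:equi},
\[
|\sigma(\mu',\eta')-\sigma(\mu,\eta)|\le C\|\eta'-\zeta\|_{0,1}+|\sigma(\mu',\zeta)-\sigma(\mu,\zeta)|+C\delta.
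\]
As $(\mu',\eta')\to(\mu,\eta)$, the right side has upper limit at most $2C\delta$. Since $\delta$ is arbitrary, $\sigma$ is continuous at $(\mu,\eta)$.
\end{proof}

\begin{thebibliography}{BMSS23}

\bibitem[Beh06]{Beh} J.~Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BMSS23]{BMSS} A.~Boulanger, P.~Mathieu, C.~Sert and A.~Sisto, \emph{Large deviations for random walks on Gromov-hyperbolic spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023); arXiv:2008.02709.

\bibitem[Cho22a]{ChoiI} I.~Choi, \emph{Random walks and contracting elements I: Deviation inequality and limit laws}, arXiv:2207.06597.

\bibitem[Cho22b]{ChoiIII} I.~Choi, \emph{Random walks and contracting elements III: Outer space and outer automorphism group}, arXiv:2212.12122.

\bibitem[Cho24]{Choi} I.~Choi, \emph{Contracting isometries and differentiability of the escape rate}, arXiv:2403.09992.

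\bibitem[EK13]{EK} A.~Erschler and V.~A.~Kaimanovich, \emph{Continuity of asymptotic characteristics for random walks on hyperbolic groups}, Funct. Anal. Appl. 47 (2013).

\bibitem[FT26]{FT} K.~Fujiwara and R.~Tanaka, \emph{Drift and joint minimal displacement for groups acting on hyperbolic spaces}, arXiv:2610.19787.

\bibitem[Gou17]{Gou17} S.~Gou\"ezel, \emph{Analyticity of the entropy and the escape rate of random walks in hyperbolic groups}, Discrete Anal. 2017:7.

\bibitem[Gou22]{Gou22} S.~Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022); arXiv:2102.01408.

\bibitem[Hoe63]{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem[Led13]{Led} F.~Ledrappier, \emph{Regularity of the entropy for random walks on hyperbolic groups}, Ann. Probab. 41 (2013).

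\bibitem[Mat15]{Mat} P.~Mathieu, \emph{Differentiating the entropy of random walks on hyperbolic groups}, Ann. Probab. 43 (2015), 166--187.

\bibitem[MS20]{MS} P.~Mathieu and A.~Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020); arXiv:1411.7865.

\bibitem[MT18]{MT} J.~Maher and G.~Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018); arXiv:1410.4173.

\bibitem[Sis18]{Sisto} A.~Sisto, \emph{Contracting elements and random walks}, J. Reine Angew. Math. 742 (2018).

\end{thebibliography}

\end{document}
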